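# The K(π,1) problem for hard squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all $n$, $w$, $h$ for which the configuration space of $n$ unit squares in a $w\times h$ rectangle is aspherical. Besides three known families there are exactly five cases. In particular this settles the question, raised by Alvarado-Garduño, González and Kahle, of asphericity in a rectangle with two rows. The proof compares the braids that commute in the fundamental group with the motions that have room to happen simultaneously.

## 0. Introduction

The configuration space of $n$ points in the plane is a $K(\pi,1)$ for the braid group $B_n$, by the theorem of Fadell and Neuwirth [**9**]. Once the points are given a size and confined to a box, both the group and the asphericity come into question. The basic example is the space $C(n;w,h)$ of $n$ unlabelled, axis-parallel unit squares with disjoint interiors in a $w\times h$ rectangle. Throughout, $w\ge h\ge 2$ are integers, $1\le n\le wh$, and
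$$m=wh-n$$
is the number of *holes*. (For $h=1$ the space is contractible.) The labelled space is a finite cover of $C(n;w,h)$, so the question of asphericity is the same for both.

Three families are known to be aspherical. For $n\le h$ the squares behave like points (Plachta [**14**]). For $m\le 2$ the space is equivalent to a discrete configuration space of a graph, and these are aspherical by a theorem of Abrams [**1**]. For $h=2$ and $n\le w$ it is equivalent to the configuration space of an infinite strip, whose asphericity is due to Alpert, Kahle and MacPherson [**3**]. Some non-aspherical cases are known too, such as $3\le h<n\le w$; see the discussion in [**4**] and [**5**], where work of Plachta is also credited.

Between these ranges much less is known. Alvarado-Garduño, González and Kahle [**5**, Remark 1.1] ask whether $C(n;w,2)$ stays aspherical for $n>w$. Pham, Wawrykow and Zweiback [**13**], who have computed $H_1$ in all cases, expect a negative answer and single out $m=3$ as the borderline case. We solve the problem for every rectangle.

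**Main Theorem.** *The space $C(n;w,h)$ is aspherical if and only if $n\le h$, or $m\le 2$, or $h=2$ and $n\le w$, or it is one of the five spaces*
$$C(4;3,3),\quad C(5;3,3),\quad C(6;3,3),\quad C(5;4,2),\quad C(7;5,2).$$

The first three exceptions have the homotopy type of torus knot complements. For two rows we also locate the failure of asphericity: if $n>w$ and $m\ge4$, then the first non-zero higher homotopy group is $\pi_{\lfloor m/2\rfloor}$.

The reason for the failure is simple. A relation between braids is witnessed by a disc, and needs only a few holes. In an aspherical space, however, pairwise commuting loops span a torus, and a torus of high dimension needs a lot of room.

Section 1 realises the relations of the braid group in boxes with three rows. Section 2 treats two rows by Morse theory on a matching polytope. In Section 3 these results are applied inside an arbitrary box.

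## 1. From sidings to braids

**1.1. The cubical model.** Let $G$ be the square complex whose vertices are the centres of the $wh$ unit cells of the box. Let $X=X(n;w,h)$ be the cube complex whose cells are the sets of $n$ pairwise disjoint closed cells of $G$. By Alpert, Bauer, Kahle, MacPherson and Spendlove [**2**, Theorem 3.5], whose proof is equivariant, $X$ is a deformation retract of $C(n;w,h)$.

A square moving along an edge uses one hole, and a square moving in a face uses three. Hence $\dim X\le m$, and we have a first obstruction:

$(*)$ *If $X$ is aspherical, then $\pi_1X$ is torsion-free and does not contain $\mathbb Z^{m+1}$.*

Paths are composed from left to right.

**1.2. Artin's two generators.** Place $N$ points on a circle. Let $\delta\in B_N$ be the rotation by one step, and let $\sigma$ be the half twist, in the same sense, of two neighbours. Artin [**6**] showed that $B_N$ is generated by $\delta$ and $\sigma$, with defining relations
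$$(\delta\sigma)^{N-1}=\delta^N,\qquad [\sigma,\delta^{-i}\sigma\delta^{i}]=1\quad(2\le i\le N-2).\tag{1}$$

**Proposition 1.3.** (i) *If $k\ge4$ and $4\le N\le 2k$, then $\pi_1X(N;k,3)\to B_N$ has a section.*

(ii) *There is an element $\zeta\in\pi_1X(9;4,3)$ with $\zeta^2=1$, such that the map $\pi_1X(9;4,3)/\langle\!\langle\zeta\rangle\!\rangle\to B_9$ has a section.*

We let most of the squares circulate along the walls, and use the middle row as a siding.

**1.4. Ring, core and spokes.** In the $k\times3$ box, the *ring* is the boundary cycle of $G$, of length $L=2k+2$. The *core* is the path formed by the other vertices. A *spoke* is an edge from the ring to the core. Between consecutive spokes lies a face, which contains three ring vertices if it is at a corner and two otherwise.

Let $p$ be the left end of the core. Parametrise the ring clockwise by $\mathbb R/L\mathbb Z$, with $0$ directly above $p$. For $k=4$ the picture is
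$$\begin{array}{cccc}-1&0&1&2\\-2&p&\bullet&3\\-3&-4&5&4\end{array}$$

A *numbering* of $\nu$ squares on the ring, where $1\le\nu<L$, is an increasing enumeration $(t_i)_{i\in\mathbb Z}$ of all lifts of their positions to $\mathbb R$. Thus $t_{i+\nu}=t_i+L$.

The cube complex of numbered configurations is contractible. Indeed, fix an integer $A$, and consider the Morse function $t_0+\dots+t_{\nu-1}$ on the subcomplex $t_0\ge A$. At any vertex, all available backward steps can be made simultaneously, so the descending link is a simplex. It is empty only at the vertex with $t_i=A+i$ for $0\le i<\nu$. These subcomplexes are therefore contractible [**7**], and so is their union.

The same argument shows that the complex of $\nu$ squares on a path is contractible whenever it is non-empty.

**1.5. Base points.** For $r=0,1,2$, let $R_r\subset X(N;k,3)$ consist of the configurations with $r$ squares on the core and all others on the ring. By 1.4 it is a homotopy circle, and its universal cover is given by numbering the ring squares.

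We use these three contractible covers as base points. (A contractible family of configurations is what is called a clique in [**11**].) A path with numbered ends then defines an arrow of the fundamental groupoid. Let $b$, $a$, $c$ be the loops at $R_0$, $R_1$, $R_2$, respectively, given by a constant path along which all numbers are raised by one. Geometrically, each rotates the ring by one step.

Let $s\in\mathbb Z$ be the foot of a spoke. Suppose that square number $i$ stands at $s$ and moves in along the spoke, and that afterwards the next square clockwise receives the number $i$. This defines an arrow from $R_0$ to $R_1$. It does not depend on the positions of the other squares, since they range over a contractible complex. Write $e_s$ for this arrow when $i=0$. For general $i$ it is $b^{-i}e_sa^i$. Since a full turn contains $N$ squares before the move and $N-1$ after it,
$$e_{s+L}=b^Ne_sa^{1-N}.\tag{2}$$
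For consecutive spokes $s,s'$, the face between them gives
$$e_s=e_{s'},\tag{3}$$
*provided* the other $N-1$ squares fit on the part of the ring outside that face.

**Lemma 1.6.** *Let $k\ge4$ and $4\le N<L$. There are arrows $f,g$ from $R_1$ to $R_2$ such that*
$$gc^jf^{-1}=a^j\,e_s^{-1}\,b^{-j-1}\,e_{s'}\,a^{j+1}\tag{4}$$
*whenever $s\in\{0,-2,-4\}$ and $s'\in[1,L-5]$ are feet of spokes, $0\le j\le N-2$, and*
$$j\le s'-s-1\le j+L-N.$$

*Proof.* Define $f$ like $e_s$, for a square entering $p$ while another square is elsewhere on the core. Define $g$ like $e_{s'}$, for a square entering the core while another stands at $p$. Only $N-2\le L-3$ squares stay on the ring, so there is room beside every face. Hence $f$ is independent of $s$, and $g$ is independent of $s'$.

Put square $0$ at $s$ and square $j+1$ at $s'$. The inequalities say that the other squares fit into the two remaining arcs. The two squares can enter simultaneously, and both orders of entering lead to the same final numbering. Therefore
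$$e_s\cdot(a^{-j}gc^j)=(b^{-j-1}e_{s'}a^{j+1})\cdot f,$$
which is (4). □

*Proof of Proposition 1.3.* Identify the base points $R_0$ and $R_1$ along $e_0$, and put
$$\sigma_i=b^{-i-1}ab^i,\qquad\text{so that } a=b\sigma_0.$$
In the loop $\sigma_0$, one square steps into the core, lets its neighbour pass, and steps back. So $b$ and $\sigma_0$ map to Artin's $\delta$ and $\sigma$.

We claim that in both cases there is an element $\zeta$ commuting with $b$, equal to $1$ in case (i), such that
$$a^{N-1}=b^N\zeta^{-4},\qquad gc^jf^{-1}=a^j\zeta^{\lceil j/2\rceil}b^{-j-1}a^{j+1}\quad(0\le j\le N-2).\tag{5}$$

In case (i), equation (3) holds for every face, so all $e_s$ are trivial, and (2) gives the first formula. The values of $s'-s-1$ include
$$0,\dots,k-4,\qquad k-2,\qquad k,\dots,2k-4,\qquad 2k-2,\qquad 2k.$$
One of $j$ and $j+1$ is always in this list, so (4) gives the second formula.

In case (ii) there is room only beside the two middle faces, which give $e_0=e_1=1$ and $e_5=e_6$. Put $\zeta=e_3$. Comparing (4) for $(s,s')=(-2,1)$ and $(0,3)$ yields
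$$e_{-2}^{-1}=b^{-j-1}\zeta b^{j+1}\qquad\text{for both } j=1 \text{ and } j=2.$$
Hence $\zeta$ commutes with $b$, and $e_{-2}=\zeta^{-1}$. Comparing $(-4,1)$, $(-2,3)$ and $(0,5)$ for $j=3$ then yields $e_{-4}=\zeta^{-2}$ and $e_5=\zeta^2$. Now (2) with $s=-4$ gives the first formula of (5), and (4) with $s'-s-1=2\lceil j/2\rceil$ gives the second.

The product $(gc^{j+1}f^{-1})(gc^jf^{-1})^{-1}$ does not depend on $j$. By (5) it equals $a^{j+1}v_ja^{-j}$, where
$$v_j=\zeta^{\lceil (j+1)/2\rceil}\,\sigma_{j+1}\,\zeta^{-\lceil j/2\rceil}.$$
So $av_{j+1}a^{-1}=v_j$, that is, $\sigma_0v_{j+1}\sigma_0^{-1}=b^{-1}v_jb$. With $i=j+2$ this reads
$$\sigma_0\bigl(\zeta^{\lceil i/2\rceil}\sigma_i\zeta^{-\lfloor i/2\rfloor}\bigr)\sigma_0^{-1}=\zeta^{\lfloor i/2\rfloor}\sigma_i\zeta^{1-\lceil i/2\rceil}\qquad(2\le i\le N-2).\tag{6}$$
When $\zeta=1$, this and the first formula of (5) are exactly the relations (1). This proves (i). It also proves (ii), once we know that $\zeta^2=1$. (The image of $\zeta$ in $B_9$ is then trivial, since $B_9$ is torsion-free.)

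Put $u_r=\zeta^r\sigma_{2r}\zeta^{-r}$. For even $i$, equation (6) says $u_0u_ru_0^{-1}=u_r\zeta$ for $r=1,2,3$. Conjugation by $\zeta b^{-2}$ fixes $\zeta$ and sends $u_r$ to $u_{r+1}$, so
$$u_qu_ru_q^{-1}=u_r\zeta\qquad(1\le r-q\le3).$$
In particular $\zeta\in\langle u_2,u_3\rangle$, and conjugation by $u_0$ agrees with conjugation by $u_1$ on this subgroup. After shifting indices, we see that $\zeta'=u_q\zeta u_q^{-1}$ is independent of $q$.

Conjugating $u_1u_2=u_2\zeta u_1$ by $u_0$ and cancelling a final $\zeta$ gives $u_1\zeta u_2=u_2\zeta\zeta'u_1$. On the other hand,
$$u_1\zeta u_2=\zeta'u_1u_2=\zeta'u_2\zeta u_1=u_2\zeta^2u_1.$$
Therefore $\zeta'=\zeta$, and $\zeta$ is central in $\langle b,\sigma_0\rangle$.

By (6), conjugation by $\sigma_0$ now multiplies $\sigma_2$ by $\zeta$ and $\sigma_3$ by $\zeta^{-1}$. Since Artin's relations hold modulo $\zeta$, the elements $\sigma_2\sigma_3\sigma_2$ and $\sigma_3\sigma_2\sigma_3$ differ by a central factor. Conjugation by $\sigma_0$ multiplies the first by $\zeta$ and the second by $\zeta^{-1}$. Hence $\zeta^2=1$. □

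When $k=3$ the core holds only one square, and only the first of Artin's relations survives.

**Proposition 1.7.** *For $2\le n\le6$, the complex $X(n;3,3)$ is aspherical, with fundamental group $\langle a,b\mid a^{n-1}=b^n\rangle$.*

*Proof.* At most one square is off the ring. Let $T$ be the subspace where this square is halfway between the ring and the centre. Radial motion exhibits $X(n;3,3)$ as the double mapping cylinder of $R_0\leftarrow T\to R_1$.

When the special square is on a spoke, the other $n-1$ range over a path with seven vertices. When it is inside a face, they range over a path with five vertices. As $n-1\le5$, all these complexes are contractible, so $T$ is a homotopy circle. By (2), it winds $n$ times around $R_0$ and $n-1$ times around $R_1$. We thus have a graph of circles with $\pi_1$-injective attaching maps, which is aspherical and has the stated group. □

## 2. Two rows and matchings

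Let $A_n$ be the right-angled Artin group with generators $\sigma_1,\dots,\sigma_{n-1}$ and relations $[\sigma_i,\sigma_j]=1$ for $|i-j|\ge2$. We use the known fact that $C(n;n,2)$ is a $K(A_n,1)$; see [**3**, Theorem 3.6] and [**5**, Theorem 1.5].

A *matching* is a set of disjoint pairs $\{i,i+1\}$ in $\{1,\dots,n\}$. The homology of $A_n$ is free, with one generator for each set of pairwise commuting $\sigma_i$, hence one for each matching.

**Proposition 2.1.** *Let $h=2$, $n>w$ and $m\ge4$. Then $C(n;w,2)\to C(n;n,2)$ induces an isomorphism on $\pi_1$. Moreover $\pi_jC(n;w,2)=0$ for $2\le j<\lfloor m/2\rfloor$, whereas $\pi_{\lfloor m/2\rfloor}C(n;w,2)\ne0$.*

The fundamental group was previously identified for $m\ge5$, and in one example with $m=4$ [**5**, Theorem 1.5 and Examples 1.6].

**2.2. Overlap coordinates.** List the centres $(x_i,y_i)$ so that $x_1\le\dots\le x_n$, and put
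$$d_i=\max\bigl(0,\,1-(x_{i+1}-x_i)\bigr),\qquad \theta_i=(y_{i+1}-y_i)\,d_i\in\mathbb R/2\mathbb Z.$$
If $d_i>0$ then $y_{i+1}-y_i=\pm1$. If $x_i=x_{i+1}$ then $\theta_i=\pm1$ and $\theta_{i\pm1}=0$, so ties do not matter, and $\theta$ is continuous. Representing each $\theta_i$ in $[-1,1]$, the values lie in
$$Y=\{\theta:\ |\theta_i|+|\theta_{i+1}|\le1\text{ and }\theta_i\theta_{i+1}\le0\text{ for all } i\}.$$

The image of $C(n;w,2)$ is the subset where $\sum d_i\ge n-w$. A fibre is parametrised by $x_1$, the gaps with $\theta_i=0$, and the heights of the squares that have no other square above or below them. So it is a convex polytope. By Smale's Vietoris theorem [**15**], a surjection of compact polyhedra whose fibres are contractible polyhedra is a homotopy equivalence. Thus $C(n;w,2)$ is equivalent to its image. In particular $Y\simeq C(n;n,2)$.

**2.3. A Morse function.** The vector $d=(|\theta_i|)$ lies in the polytope
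$$\Pi=\{d\in[0,1]^{n-1}:\ d_i+d_{i+1}\le1\},$$
whose vertices are the matchings. The space $Y$ is an affine cell complex with the same vertices. A cell is a face of $\Pi$, together with an admissible choice of signs for the coordinates that lie strictly between $0$ and $1$ on its interior.

Let $Y_m$ be the subcomplex of cells all of whose vertices have at least $n-w$ pairs, that is, at most $m$ unmatched elements. The set $\sum d_i\ge n-w$ deformation retracts onto $Y_m$. To see this, treat the other cells in decreasing order of dimension, and project radially from an interior point where $\sum d_i<n-w$. Hence
$$C(n;w,2)\simeq Y_m.$$

For small $\varepsilon>0$, the function $\varphi=\sum(1+\varepsilon^i)d_i$ orders the matchings first by size and then lexicographically. We build $Y$ by adding its vertices in decreasing order of $\varphi$. Each step cones off an ascending link [**7**], and $Y_m$ is one of the stages.

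For a matching $I$, a *run* is a maximal string of consecutive unmatched elements of $\{1,\dots,n-1\}$. The element $n$ is left out. Put
$$\mu(I)=\sum_{\text{runs}}\lceil \ell/2\rceil,$$
where $\ell$ is the length of the run.

**Lemma 2.4.** *Up to homotopy, adding the vertex $I$ attaches a single cell, of dimension $\mu(I)$. These cells give bases of $H_*(Y_m)$ and of $H_*(Y,Y_m)$.*

*Proof.* The unmatched elements of $I$ cut the coordinates into blocks, and the tangent cone of $\Pi$ at $I$ is a product over the blocks. Within a block, coordinates with $d_i=0$ alternate with coordinates with $d_i=1$. Call the increments of the former $p$'s, and the decrements of the latter $q$'s. The cone is defined by saying that all of these are non-negative, and that each $q$ is at least as large as the adjacent $p$'s.

The extreme rays are therefore the indicator vectors of those intervals which, along with any $p$, contain the adjacent $q$'s. Such a ray increases $\varphi$ exactly when the interval begins with a $p$. This happens exactly for the initial segments of a block that follows an unmatched element. In such a block the ascending rays span the face
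$$p_0=q_1\ \ge\ p_1=q_2\ \ge\ \cdots\ \ge0.$$

Shrink $p_1=q_2$ and all later coordinates of each block linearly to zero, keeping $p_0=q_1$ and the signs. This is a deformation retraction of the ascending link in $Y$. Its image is a simplicial complex with two vertices $u^+,u^-$ for each unmatched $u<n$. A set of these spans a simplex unless it contains both $u^+$ and $u^-$, or contains $u$ and $u+1$ with the same sign. So the image is a join, over the runs, of complexes $K_\ell$ depending only on the length.

For $\ell\ge2$, the link of $2^-$ in $K_\ell$ is a cone with apex $1^+$, so $2^-$ can be deleted without changing the homotopy type. The same then applies to $2^+$, with apex $1^-$. (These are folds in the sense of Engström [**8**].) Hence $K_\ell\simeq S^0*K_{\ell-2}$. Since $K_0$ is empty and $K_1=S^0$, we get $K_\ell\simeq S^{\lceil\ell/2\rceil-1}$. The ascending link is thus a homotopy sphere of dimension $\mu(I)-1$.

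There is one cell for each matching, and their number is the total Betti number of $Y$. So all connecting homomorphisms of the filtration vanish, which proves the second assertion. □

*Proof of Proposition 2.1.* Put $r=\lfloor m/2\rfloor\ge2$. By parity, a matching outside $Y_m$ has at least $m+2$ unmatched elements. Its cell therefore has dimension at least $\lceil (m+1)/2\rceil=r+1$. Equality holds for the matching whose unmatched elements are the last $m+2$, and this matching exists because $n>w$.

So the pair $(Y,Y_m)$ is $r$-connected, and $H_{r+1}(Y,Y_m)\ne0$. By the relative Hurewicz theorem, $\pi_{r+1}(Y,Y_m)\neq0$. As $Y$ is aspherical, $\pi_jY_m\cong\pi_{j+1}(Y,Y_m)$ for all $j\ge2$. □

**2.5. Three holes.** Let $n=2w-3$ and $w\ge4$. We find the fundamental group from the cubical model, by the method of Farley and Sabalka [**10**], which is also used in [**5**]. Number the vertices of $G$ along the snake
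$$\begin{array}{ccccc}1&4&5&8&\cdots\\2&3&6&7&\cdots\end{array}$$
The edges off the snake are the *chords* $[2j-1,2j+2]$, for $1\le j\le w-1$, which we orient forwards.

Sort the cells of $X$ by the chords and faces they contain, and by the number of other squares in each remaining interval of the snake. By 1.4, each class is the product of an open cube with a contractible complex. Collapsing the contractible factors gives an equivalent complex with one vertex.

A 1-cell consists of a chord $j$ and a placement of the other two holes before, inside or after its span. If both are inside, the 1-cell is killed by the face bounded by that chord, and faces contribute no other cells. We name the remaining generators as follows.

| generator | the two holes | range |
|---|---|---|
| $x_j$ | after, after | $j\le w-2$ |
| $y_j$ | before, after | $2\le j\le w-2$ |
| $z_j$ | before, before | $j\ge2$ |
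| $s_j$ | inside, after | $j\le w-2$ |
| $t_j$ | before, inside | $j\ge 2$ |

The other 2-cells consist of two chords $i<j$ and a place for the last hole. The relations below are imposed whenever their letters are defined.

If $j\ge i+2$, the hole is before $i$, inside $i$, between the chords, inside $j$, or after $j$. This gives
$$[y_i,z_j]=[s_i,z_j]=[x_i,z_j]=[x_i,t_j]=[x_i,y_j]=1,\tag{7}$$
where the middle relation occurs only for $j\ge i+3$.

If $j=i+1$, the hole is at $2i+3$, at $2i$, after both chords, or before both. Crossing the two chords in the two possible orders gives
$$x_it_{i+1}=s_i,\qquad s_iz_{i+1}=t_{i+1},\qquad x_iy_{i+1}=s_{i+1}s_i,\qquad y_iz_{i+1}=t_{i+1}t_i.\tag{8}$$

**Lemma 2.6.** *The group $\pi_1X(2w-3;w,2)$ has generators $s_1,\dots,s_{w-2},t_2,\dots,t_{w-1}$ and the following defining relations, for $j\ge i+2$:*

* *$z_j=s_{j-1}^{-1}t_j$ commutes with $s_i$ and $t_i$;*
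* *$x_i=s_it_{i+1}^{-1}$ commutes with $s_j$ and $t_j$.*

*Proof.* The first two relations of (8) eliminate the $x$'s and $z$'s. The other two give two expressions for $y_i$. Their equality already follows from (7), because
$$x_{i-1}^{-1}s_is_{i-1}=x_{i-1}^{-1}t_{i+1}z_{i+1}^{-1}s_{i-1}=t_{i+1}x_{i-1}^{-1}s_{i-1}z_{i+1}^{-1}=t_{i+1}t_iz_{i+1}^{-1}.$$
Written out, the two expressions are
$$y_i=t_i\,(s_{i-1}^{-1}s_is_{i-1})=(t_{i+1}t_it_{i+1}^{-1})\,s_i.$$
Given the second and fourth families in (7), they turn the first family into $[t_i,z_j]=1$ and the last into $[x_i,s_j]=1$. The middle family is then redundant. □

**Proposition 2.7.** *The space $C(2w-3;w,2)$ is aspherical for $w=4$ and $w=5$, and is not aspherical for $w\ge6$.*

*Proof.* Suppose that two finite connected 2-complexes $K$ and $K'$ have the same fundamental group $\Gamma$ and the same Euler characteristic, and that $K'$ is aspherical. Then so is $K$. Indeed, Schanuel's lemma gives $\pi_2K\oplus\mathbb Z\Gamma^r\cong\mathbb Z\Gamma^r$ for some $r$. By Kaplansky's theorem [**12**], a surjective endomorphism of $\mathbb Z\Gamma^r$ is injective, so $\pi_2K=0$.

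For $w=4$, Lemma 2.4 gives a 2-complex with $1,4,2$ cells in dimensions $0,1,2$. By Lemma 2.6 its group is
$$\langle s_1,z_3\rangle*\langle x_1,t_3\rangle=\mathbb Z^2*\mathbb Z^2,$$
and we take $K'$ to be a wedge of two tori.

For $w=5$, Lemma 2.4 gives a 2-complex with $1,6,7$ cells. In the generators $s_1,s_2,x_1,z_4,t_3,t_4$, the relations of Lemma 2.6 become the seven commutators
$$[s_2,z_4],\ [z_4,x_1],\ [x_1,t_3];\qquad [s_1,z_4],\ [s_1,s_2^{-1}t_3];\qquad [t_4,x_1],\ [t_4,s_2t_3^{-1}].$$
The first three define the right-angled Artin group of a path, whose presentation complex is aspherical. The others form a double HNN extension of it, in which $s_1$ centralises $\langle z_4,s_2^{-1}t_3\rangle$ and $t_4$ centralises $\langle x_1,s_2t_3^{-1}\rangle$. Both subgroups are free of rank two, as one sees by killing $x_1,s_2$ in the first case and $z_4,t_3$ in the second. So the whole presentation complex is aspherical, and serves as $K'$. (Other presentations of these two groups appear in [**5**, Examples 1.6].)

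Now let $w\ge6$. A vertex of $Y_3$ has $\mu=3$ exactly when it has three unmatched elements, each immediately followed by one of its $w-3$ pairs. So $H_3(X)$ has rank $\binom{w-3}{3}$.

Suppose that $X$ is aspherical. Then any three commuting elements of $\pi_1X$ define a class in $H_3(X)$, whose image in $\Lambda^3H_1(X)$ is their wedge product. By (7) we have the $\binom{w-3}{3}$ commuting triples $(x_i,y_j,z_l)$ with $i+2\le j\le l-2$. Their wedge products are
$$(s_i-t_{i+1})\wedge(t_j+s_j)\wedge(t_l-s_{l-1}).$$
In the order $s_1,t_2,s_2,t_3,\dots$, the three factors have disjoint, increasing supports. Each monomial that occurs thus determines $(i,j,l)$, so these products are linearly independent.

Let $\alpha$ be the functional equal to $1$ on $s_1$ and $t_2$ and to $0$ on the other generators. It kills every factor of every one of these products. But $s_1,z_3,z_5$ also commute, by Lemma 2.6, and contracting $s_1\wedge z_3\wedge z_5$ with $\alpha$ gives $z_3\wedge z_5\ne0$. We have found $\binom{w-3}{3}+1$ independent classes in $H_3(X)$, a contradiction. □

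## 3. From braids to higher homotopy

**3.1. Parking.** Choose a smaller rectangle inside the box, and $N\le n$ such that $n-N$ squares fit outside it. Parking those squares maps the configuration space of $N$ squares in the small rectangle to $C(n;w,h)$. On the braid groups of the plane this induces, up to conjugacy, the standard inclusion $B_N\to B_n$.

Obstruction $(*)$ is useful when there are few holes. When there are many, we use the height of the box instead.

**Lemma 3.2.** *In the situation of 3.1, suppose that $N>h$, and that the map from the fundamental group of the small configuration space to $B_N$ has a section. Then $C(n;w,h)$ is not aspherical.*

*Proof.* Let $F_N$ be the space of $N$ distinct labelled points $z_1,\dots,z_N$ in $\mathbb C$. Let $Z\subset F_N$ be the closed submanifold, of codimension $N-1$, where the points lie on one vertical line in increasing order of height. The torus
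$$T=\{z_1=0,\ |z_j|=j\text{ for }2\le j\le N\}$$
meets $Z$ transversally in exactly one point. So it cannot be homotoped off $Z$.

Let $\widehat C$ be a component of the labelled cover of $C(n;w,h)$. Recording the centres of the $N$ unparked squares gives a map $\widehat C\to F_N$. It misses $Z$, since $N>h$. Restricting the section to pure braids, and then parking, gives a right inverse to $\pi_1\widehat C\to\pi_1F_N$.

If $\widehat C$ were aspherical, the resulting homomorphism $\pi_1T\to\pi_1\widehat C$ would be induced by a map $T\to\widehat C$. As $F_N$ is aspherical, the composite $T\to\widehat C\to F_N$ would be homotopic to the inclusion of $T$. This is a contradiction. □

**3.3. Proof of the Main Theorem.** The three families are aspherical by the results recalled in the introduction. The five further spaces are aspherical by Propositions 1.7 and 2.7. For $h=2$, Propositions 2.1 and 2.7 exclude all other cases. For $w=h=3$, every $n$ is already on the list.

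It remains to show that $X=X(n;w,h)$ is not aspherical when
$$h\ge3,\qquad w\ge4,\qquad n>h,\qquad m\ge3.$$
Put $k=\max\bigl(4,\lceil (h+1)/2\rceil\bigr)$, so that $k\le w$.

*Suppose $m=3$.* Park all but nine squares outside a $4\times3$ rectangle. If $X$ were aspherical, $\pi_1X$ would be torsion-free, so the element $\zeta$ of Proposition 1.3(ii) would map to $1$. The inclusion $B_9\to B_n$ would then factor through $\pi_1X$. Since $B_9$ contains $\mathbb Z^4$, this contradicts $(*)$.

*Suppose $m\ge k$.* Put $N=\min(n,2k)$, so that $N>h$. We have $n-N\le wh-3k$, so we can park all but $N$ squares outside a $k\times3$ rectangle. Proposition 1.3(i) provides a section, and Lemma 3.2 applies.

*Suppose $4\le m<k$.* Then $h\ge8$ and $m\le h/2<w-2$. Park all but $N=2w-4$ squares outside a $w\times2$ rectangle. In $C(N;N,2)$, the half twists of $w-2$ disjoint pairs can be performed simultaneously, so they commute. By Proposition 2.1 they lift to commuting elements of $\pi_1C(N;w,2)$. Their images generate a copy of $\mathbb Z^{w-2}$ in $B_n$, and hence also in $\pi_1X$. By $(*)$, the space $X$ is not aspherical. □

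**Remark 3.4.** For $h\ge3$ the argument shows that some higher homotopy group is non-zero, but does not say which. We do not determine the analogue of the degree $\lfloor m/2\rfloor$ of Proposition 2.1 for taller boxes.
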